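\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\definition}[1]{{\it #1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ft}{\mathfrak{t}}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title{Birational classification of moduli spaces of orthogonal and
symplectic representations of quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the self-dual representations of a quiver with an involution,
of a dimension vector for which the general one has no automorphisms
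except $\pm1$. Let $g$ be the highest common factor of the dimensions.
We prove that their moduli space is birational to the space of tuples
of symmetric and alternating $m$ by $m$ matrices up to simultaneous
congruence, where $m$ divides $g$ and $g/m$ is odd. The moduli space is
rational whenever $g$ is not divisible by $4$. The method also applies
to non-reductive groups, and shows that the varieties of homogeneous
Gorenstein ideals of codimension three are rational.
\end{abstract}

\section{Introduction}
\label{intro}

This paper determines the birational type of moduli spaces of
orthogonal and symplectic representations of quivers. For ordinary
representations the answer was found by Schofield \cite{Sch2}: a Schur
root gives tuples of matrices up to simultaneous conjugacy, and an
indivisible Schur root gives a rational variety. The corresponding
objects for the other classical groups are the symmetric quivers of
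Derksen and Weyman \cite{DW1} and the slightly more general supermixed
quivers of Zubkov \cite{Zub}. Their polynomial invariants, local
structure and stability are understood \cite{Zub,Boc,You}. For their
rational invariants, the best results we know of concern a single
vertex. Saltman \cite{Sal} proved that two or more $n$ by $n$ matrices
up to orthogonal or symplectic conjugacy form a rational variety if
$4\nmid n$, and a stably rational one if $8\nmid n$. Beneish
\cite{Ben} extended the second statement to $16\nmid n$. We shall show
that every quiver can be reduced to one vertex, and that the same
numerical conditions give rationality and stable rationality for every
quiver.

There are two arguments, according to the parity of the dimension
vector. An alternating form on a space of odd dimension is degenerate,
so in the odd case non-reductive groups appear. We therefore work with
a larger class of problems and reduce one composition factor at a time,
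as in the theory of matrix problems \cite{Ser}. When moduli appear we
diagonalise a matrix, following Procesi \cite{Pro}, and exchange its
eigenvalues for a line. Exchanging one vector bundle for another in
this way is a technique of King and Schofield \cite{KS,Sch2}. In the
even case we move the stability to the boundary of its cone. A general
representation is then an extension of smaller ones, to which induction
and Schofield's theorem apply. The models for this step are the
reduction of Schur roots in \cite{Sch2} and the description of faces in
\cite{DW2}.

Section \ref{term} fixes the language. Section \ref{towers} deals with
the odd case and section \ref{even} with the even case. In section
\ref{mainsec} we put them together and deduce the rationality
theorems.

\section{Terminology}
\label{term}

We work over $\C$. A \definition{vertex} is a non-zero vector space $U$
together with a group $G(U)$. Either $G(U)=GL(U)$ and the vertex is
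\definition{linear}, or $G(U)$ is the isometry group of a
non-degenerate symmetric or alternating form and the vertex is
\definition{self-dual}. We write $U^{\pm}$ for either $U$ or $U^*$. A
\definition{setting} $(G,R)$ consists of a finite product
$G=\prod_aG(U_a)$ and a representation $R$ which is a direct sum of
\definition{edges} $U_a^\pm\otimes U_b^\pm$ with $a\ne b$,
\definition{loops} $\End(U_a)$, and \definition{forms} $S^2U_a^\pm$ and
$\Lambda^2U_a^\pm$. These are the representation spaces of supermixed
quivers, and they include the spaces of orthogonal and of symplectic
representations of any symmetric quiver. At a self-dual vertex a loop
is the sum of two forms.

The central element $-1$ of $G$ acts trivially on $R$. We call the
setting \definition{Schur} if the stabiliser of a general point is
$\{\pm1\}$. Its \definition{moduli space} $R/G$ is any variety with
function field $\C(R)^G$. We write $F(m;a,b)$ for the moduli space of
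$a$ symmetric and $b$ alternating forms on $\C^m$ under $GL_m$.

We shall need to remember stabilisers as well as invariants. A
\definition{gerbe} $\G$ will mean a gerbe over a finitely generated
extension $K(\G)$ of $\C$, whose stabiliser is a linear algebraic
group. If a linear algebraic group $G$ acts on an irreducible variety
$X$, the generic point of the stack $[X/G]$ is a gerbe $\gen[X/G]$ over
$\C(X)^G$. A \definition{bundle} on it is an equivariant vector bundle
on an arbitrarily small invariant open subset of $X$. Likewise the
total space of a bundle $E$ on a gerbe has a generic gerbe $\gen E$.
The bundles on $\G$ form an abelian category of finite length, which is
semisimple when the stabiliser is reductive. If $Y$ is a geometrically
integral variety over $K(\G)$, we write $\G\times Y$ for the base change
of $\G$ to the function field of $Y$.

Two standard facts will be used constantly. If $X$ has an equivariant
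rational map to $G/H$ with irreducible fibre $X'$, then
$\gen[X/G]=\gen[X'/H]$, and we call $X'$ a \definition{slice}. If the
stabiliser acts trivially on a bundle $E$ of rank $r$, then $E$ is
trivial and $\gen E=\G\times\A^r$; this is the \definition{no-name
lemma}. The next two lemmas control ranks by the method of \cite{Mer}.

\begin{lemma}
\label{kzero}
For a bundle $E$ on $\G$, the map $K_0(\G)\to K_0(\gen E)$ is
surjective. An equivariant line bundle on an invariant open subset of a
representation of $G$ is given by a character of $G$.
\end{lemma}
\begin{proof}
A bundle on $\gen E$ extends to a coherent sheaf on $E$, so the first
statement is the homotopy invariance of the Grothendieck group of
equivariant coherent sheaves \cite{Tho}. A line bundle extends to a
reflexive sheaf, hence to a line bundle, on the whole representation.
There it is trivial and the only units are constants.
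\end{proof}

A representation or bundle is \definition{odd} if $-1$ acts on it as
$-1$.

\begin{lemma}
\label{ranks}
Let $(G,R)$ be a setting in which $2^r$ divides every $\dim U_a$. Then
$2^r$ divides the rank of every odd bundle on $\gen[R/G]$.
\end{lemma}
\begin{proof}
Both $O_2$ and the normaliser of a torus in $Sp_2$ contain an
anticommuting pair. Writing each $U_a$ as a tensor product with $r$
factors of dimension two, we find $x_1,y_1,\dots,x_r,y_r$ in $G$ such
that $x_i$ anticommutes with $y_i$ and all other pairs commute. In an
odd representation the $x_i$ permute the joint generalised eigenspaces
of the $y_i$ in orbits of size $2^r$, so its dimension is divisible by
$2^r$. Now apply lemma \ref{kzero}.
\end{proof}

\begin{lemma}
\label{index}
Let $\G$ have stabiliser $\{\pm1\}$. Then the simple odd bundles all
have the same rank, which is a power of $2$. If this rank divides $e$
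and $U$ is an odd bundle of rank at least $e$, then $\Gr(e,U)$ descends
to a rational variety over $K(\G)$.
\end{lemma}
\begin{proof}
The bundle $\End(U)$ descends to a central simple algebra $A$, and odd
bundles correspond to $A$-modules. The rank in question is the index of
$A$. Since $U\otimes U$ is trivial, $A\otimes A$ is split and the index
is a power of $2$. If it divides $e$, then $U=U'\oplus U''$ with $U'$
of rank $e$, and the trivial bundle $\Hom(U',U'')$ is open in
$\Gr(e,U)$.
\end{proof}

\section{Towers of quadratic bundles}
\label{towers}

The aim of this section is a rationality theorem for a class of
quotients which includes all Schur settings with a vertex of odd
dimension.

A \definition{marking} of a gerbe is a finite non-empty set of simple
bundles, closed under duality. We mark $BG$, for $G=\prod G(U_a)$, by
the $U_a^\pm$. A gerbe which maps to a marked gerbe is marked by the
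composition factors of the pull-backs of the marked bundles. A bundle is
\definition{quadratic} if each of its composition factors occurs in the
tensor product of two marked bundles. A \definition{tower} over $\G_0$
is a sequence $\G_0,\dots,\G_n$ with $\G_i=\gen E_i$, where the
\definition{step} $E_i$ is a quadratic bundle on $\G_{i-1}$. Its
\definition{top} is $\G_n$. A marked gerbe is \definition{split} if its
marked bundles have rank one.

Dividing the stabiliser of $\G$ by its unipotent radical gives a gerbe
$\G^{\rm red}$ with the same function field and the same simple
bundles. Two marked gerbes are \definition{similar} if these reductive
quotients are isomorphic as marked gerbes.

\begin{lemma}
\label{simple}
Given a tower over $\G$ and a gerbe $\G'$ similar to $\G$, there is a
tower over $\G'$ with simple steps whose top is similar to the given
top.
\end{lemma}
\begin{proof}
By repeatedly passing to a simple quotient of a bundle, we break the
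tower into stages, each of which is the generic gerbe of a torsor $A$
under a simple quadratic bundle $E$. The unipotent radical of the
stabiliser acts trivially on $E$. It therefore acts on $A$ by
translations, and these form a sub-bundle of $E$. If this sub-bundle is
$E$, then $\gen A$ is similar to the preceding gerbe and we omit the
stage. If it is zero, then $A$ descends to the reductive quotient,
where it is trivial by semisimplicity, so $\gen A=\gen E$. Finally, for
simple $E$ the reductive quotient of $\gen E$ depends only on $E$ and
the reductive quotient of the base.
\end{proof}

If a step is pulled back from an earlier gerbe $\G_i$ of the tower, we
may \definition{move it forward}: we perform it immediately after
$\G_i$ and then perform the pull-backs of the intervening steps. This
does not change the top. We also note that a step of rank one either
leaves the function field unchanged or adjoins one variable. The first
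happens when the stabiliser acts by a character of infinite order. If
the character has order $n$, the new variable is a coordinate on the
trivial bundle $E^{\otimes n}$.

We order the groups $G=\prod G(U_a)$ lexicographically by
$(\sum\dim U_a,\dim G)$. Given $G$, we call a marked gerbe
\definition{smaller} if it is similar to the top of a tower over $BG'$
for a group $G'$ preceding $G$.

\begin{lemma}
\label{smaller}
The gerbe $\gen[E/G]$ is smaller if $E$ is an edge, or a non-zero form
at a linear vertex, or $\Lambda^2U$ for an orthogonal vertex $U$ of odd
dimension at least $3$.
\end{lemma}
\begin{proof}
A general form at a linear vertex of dimension $m$ reduces its group to
$O_m$, to $Sp_m$, or to a unipotent extension of $Sp_{m-1}\times GL_1$.
In the third case, splitting off the kernel replaces $O_m$ by
$O_{m-1}\times O_1$ acting on $\Lambda^2\C^{m-1}$.

After dualising linear vertices we may write an edge as $\Hom(U,V)$
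with $\dim U\le\dim V$, so a general element embeds $U$ in $V$. If $V$
is linear, the stabiliser is a unipotent extension of
$G(U)\times GL(V/U)$. If $V$ is self-dual, we record the restriction of
its form to $U$, which is a general element of $S^2U^*$ or
$\Lambda^2U^*$, and the self-dual space $V'=U^\perp/(U\cap U^\perp)$. By
Witt's theorem the embeddings inducing a given form are one orbit of
$G(V)$, with stabiliser a unipotent extension of $G(V')$. Up to
similarity we have thus replaced $V$ by $V'$ and the edge by a form at
$U$. The markings agree, since $V/U^\perp=U^*$.
\end{proof}

Call a vertex \definition{dyadic} if its dimension is a power of $2$.
Let $U$ be a vertex of dimension $m$ which is not dyadic. The
non-trivial irreducible summands of $U^\pm\otimes U^\pm$ which are not
covered by lemma \ref{smaller} will be called \definition{operators}.
A general operator decomposes $U$ into $k$ \definition{blocks}
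$U_1,\dots,U_k$ of dimension $d$, which are eigenspaces or sums of two
opposite eigenspaces. This gives a slice $\ft$ of diagonal matrices,
with group $\Gamma=\Delta\wr S_k$, as in the following table. The
subscript $0$ means trace zero.
\[
\begin{array}{c|c|c|c|c}
G(U)&\text{operator}&d&\Delta&\dim\ft\\ \hline
GL_m&\End_0(U)&1&GL_1&k-1\\
O_m&S^2_0U&1&O_1&k-1\\
O_m,\ m\text{ even}&\Lambda^2U&2&O_2&k\\
Sp_m&S^2U&2&\text{normaliser of a torus in }SL_2&k\\
Sp_m&\Lambda^2_0U&2&SL_2&k-1
\end{array}
\]
Since $m=kd$ is not a power of $2$, we have $k\ge3$ and $k\ne4$.

Let $\Omega$ be the off-diagonal part of $\End(U)$ in the first line,
and the off-diagonal part $\bigoplus_{i<j}U_i\otimes U_j$ of $S^2U$ in
the other lines. In every line the off-diagonal parts of $S^2U$ and
$\Lambda^2U$ are isomorphic bundles on $\gen[\ft/\Gamma]$: multiply the
$(i,j)$ block by $t_i^2-t_j^2$, where $t_i$ is an eigenvalue on $U_i$.

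The next lemma is the heart of the argument.

\begin{lemma}
\label{exchange}
Let $\W=\gen[(\ft\oplus\Omega)/\Gamma]$. Then $\W=\W'\times\A^s$ for a
marked gerbe $\W'$, and there is a geometrically integral variety $Y$
over $K(\W')$, of dimension at most $s$, such that
\begin{enumerate}
\item $\W'\times Y$ is the top of a tower over $BG(U_0)$ for a vertex
$U_0$ of dimension at most $2$;
\item $Y$ becomes rational over the function field of any split gerbe
mapping to $\W'$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $d=1$, put $\Gamma^+=\Gamma$. If $d=2$, put $\Delta^+=\C^*\Delta$
and $\Gamma^+=\Delta^+\wr S_k$. Then $\Delta^+$ is $GL_2$ or the group
of monomial matrices, and $\Delta$ is the kernel of a character $\mu$
of $\Delta^+$. Taking a slice shows that
\begin{equation}
\label{scale}
\W=\gen[(\ft\oplus\Omega\oplus\mu_1\oplus\dots\oplus\mu_k)/\Gamma^+].
\end{equation}
We postpone the \definition{exceptional case} $\Delta=SL_2$, $k=3$. In
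the other cases we claim that a general point $(b_{ij})$ of $\Omega$ is
fixed only by scalars in $\Gamma^+$.

If $d=1$, the invariants $b_{ij}b_{ji}$ show that the permutation is
trivial, and the claim follows.

Suppose that $\Delta^+$ is monomial. The cross ratio
$b_{ij}^{11}b_{ij}^{22}/b_{ij}^{12}b_{ij}^{21}$ of the entries of a
block is invariant under the diagonal torus, and is inverted by
interchanging the two axes of $U_i$. So the permutation is trivial, and
the axes are interchanged in all blocks or in none. Interchanging all of
them inverts the torus invariant
$b^{12}_{12}b^{12}_{23}b^{12}_{31}/b^{21}_{12}b^{21}_{23}b^{21}_{31}$.
Hence the stabiliser lies in the torus, where it is $\{\pm1\}$.

Suppose that $\Delta^+=GL_2$ and $k\ge5$. Put
$\delta_{ij}=\det b_{ij}$. The invariants
$\delta_{ij}\delta_{pq}/\delta_{ip}\delta_{jq}$ show that the
permutation preserves every set of four indices, so it is trivial. The
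component in $GL(U_1)$ commutes with
$b_{12}b_{32}^{-1}b_{3j}b_{1j}^{-1}$ for $j=4,5$, and these are two
general endomorphisms. So every component is a scalar, and the
stabiliser is again $\{\pm1\}$. This proves the claim.

Put $\W'=\gen[\Omega/\Gamma^+]$. By the no-name lemma
$\W=\W'\times\A^s$, where $s=k-1$ if $d=1$ and $s\ge2k-1$ if $d=2$. In
both cases $s\ge m-1$. Let $Y$ be the Severi--Brauer variety to which
$\PP(U)$ descends. On a split gerbe $U$ has a sub-bundle of rank one,
so $Y$ has a point, which proves (2). On $\W'\times Y$ the stabiliser
consists of scalars and $U$ has a tautological line. So this gerbe is
$BGL_1$ or $BO_1$ over its function field, and for (1) we must show
that $(\Omega\times\PP(U))/\Gamma^+$ is rational.

If $\Delta=GL_1$, we fix the line through $(1,\dots,1)$ and obtain
$\Omega/S_k$. This is rational because $\Omega$ contains the permutation
representation. If $\Delta=O_1$, then $\Gamma/\{\pm1\}$ acts
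generically freely on $\PP(U)$ with a weighted projective space as
quotient, and the no-name lemma applies.

If $d=2$, we fix a general line $\C(u_1+\dots+u_k)$ with $u_j\in U_j$.
Its stabiliser is $\C^*\times(H\wr S_k)$, where $H$ is the stabiliser of
a general vector in $\Delta^+$. Complete $u_j$ to a basis $u_j,v_j$ and
write a point of $\Omega$ as
\[
\sum_{i<j}c_{ij}v_iv_j+\sum_{i\ne j}x_{ij}v_iu_j+\sum_{i<j}w_{ij}u_iu_j .
\]
In the monomial case $H$ has order two, and we may suppose that it
changes the sign of $v_j$. The condition $\sum w_{ij}=1$ removes $\C^*$.
What remains is an affine bundle over the reflection representation of
$H\wr S_k$, with coordinates $\sum_jx_{ij}$, and has rational quotient.

In the case of $GL_2$, the group $H$ acts by
$v_j\mapsto\lambda_jv_j+a_ju_j$. Its unipotent part adds $c_{ij}a_j$ to
$x_{ij}$. A general symmetric matrix $(c_{ij})$ with zero diagonal is
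invertible, so the conditions $\sum_jx_{ij}=0$ remove the unipotent
part. Again $\sum w_{ij}=1$ removes $\C^*$. Put $y_j=\sum_iw_{ij}$. The
conditions $\sum_jx_{ij}y_j=1$ remove the $\lambda_i$. We are left with
an $S_k$-equivariant affine bundle over an open subset of the hyperplane
$\sum y_j=2$, and again the quotient is rational.

It remains to treat the exceptional case. Put
$\W'=\gen[(\PP(\ft)\times\Omega)/\Gamma^+]$, and note that $S_3$ acts
faithfully on the line $\PP(\ft)$. Each $b_{ij}$ identifies $\PP(U_j)$
with $\PP(U_i)$, and the composite round the triangle has two fixed
points. This gives decompositions $U_j=P_j\oplus P_j'$, unique up to
interchanging $P=\bigoplus P_j$ and $P'=\bigoplus P_j'$. The
corresponding slice is $\bigoplus_{i\ne j}P_i\otimes P_j'$, with
coordinates $p_{ij}$. The interchange inverts the torus invariant
$p_{12}p_{23}p_{31}/p_{21}p_{32}p_{13}$. So the stabiliser of $\W'$
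consists of the maps acting as $\lambda$ on $P$ and $\lambda^{-1}$ on
$P'$. These act trivially on $\ft$ and the $\mu_j$, so
$\W=\W'\times\A^4$ by (\ref{scale}).

Let $Y$ be the variety to which $\PP(P)\times\PP(P')$ descends. It is
the Weil restriction of a Severi--Brauer surface from the quadratic
extension over which $P$ is defined. It is rational as soon as $P$ has
a sub-bundle of rank one over that extension, which gives (2). Fixing
the lines through $(1,1,1)$ in $P$ and $P'$ and imposing
$\sum p_{ij}=1$ reduces the group to $O_2\times S_3$, and makes $U$ the
tensor product of their standard and permutation representations. So
$\W'\times Y$ is obtained from $BO_2\times(\PP(\ft)/S_3)$ by steps which
are trivial or equal to the determinant. This proves (1).
\end{proof}

\begin{theorem}
\label{tower}
Let $G=\prod G(U_a)$. If the top of a tower over $BG$ is split, its
function field is rational over $\C$.
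\end{theorem}
\begin{proof}
We use induction on $G$. By lemma \ref{simple} we may assume that the
steps are simple, and that the theorem holds for towers over smaller
gerbes. If all vertices have dimension one, every step has rank one and
there is nothing more to prove.

For a dyadic vertex put $k=1$, $d=\dim U_a$, $\Gamma_a=G(U_a)$,
$\ft_a=0$ and $Z_a=\{\pm1\}$. For any other vertex together with an
operator, take $\Gamma_a$ and $\ft_a$ from the table and let $Z_a$ be
the centre of $\Delta^k$. Choose $i$ maximal such that
\[
\G_i=\mathcal H\times\prod_{a\notin J}BG(U_a),
\]
where $J$ contains the dyadic vertices, each other vertex in $J$ is
given an operator, and $\mathcal H$ is the top of a tower over
$\gen[\bigoplus_J\ft_a/\prod_J\Gamma_a]$ on whose steps
$Z=\prod_JZ_a$ acts trivially. The condition holds for $i=0$.

We claim that the following bundles are simple on $\G_i$:
\begin{itemize}
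\item each $U_a^\pm$ and each edge;
\item for $a\in J$ not dyadic, the off-diagonal parts of $S^2U_a^\pm$
and $\Lambda^2U_a^\pm$;
\item for such $a$ which is linear, also $\Omega$ and the diagonal part
of $S^2U_a^\pm$.
\end{itemize}
A vertex outside $J$ is an irreducible representation of a direct
factor, so we need only consider $\mathcal H$. Bundles on $\mathcal H$
decompose according to the orbits of $\prod_J\Gamma_a$ on the characters
of $Z$. Each listed bundle involves only one orbit. By lemma
\ref{kzero}, a sub-bundle of it has the class of a virtual
representation involving only that orbit. The eigenspaces of the listed
bundle are lines, blocks, or tensor products of two distinct blocks.
Blocks have dimension a power of $2$, so the anticommuting elements in
the proof of lemma \ref{ranks} show that the corresponding eigenspace of
any representation has dimension divisible by that of the listed one.
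Hence the rank of the sub-bundle is divisible by the rank of the bundle,
which proves the claim.

If $\G_i$ is the top, it is split, so all vertices have dimension one.
Otherwise the next step $E$ is a composition factor of some
$U_a^\pm\otimes U_b^\pm$. If $a\ne b$, it is an edge. If $a=b\notin J$,
it is an irreducible representation of $G(U_a)$. It is not trivial, and
it is not an operator, since an operator could be moved forward and $a$
added to $J$. In both cases we move $E$ forward and conclude by lemma
\ref{smaller}.

Suppose that $a=b\in J$. By maximality $Z$ acts non-trivially on $E$. So
$U_a$ is not dyadic and $E$ is one of the listed bundles. If $U_a$ is
linear and $E$ is the off-diagonal part of a form, then
$E\cong\Lambda^2U_a^\pm$, and lemma \ref{smaller} applies again. If
$U_a$ is linear and $E$ is the diagonal part of $S^2U_a^\pm$, we move
the operator at $a$ and then $E$ forward. The result is given by the
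second line of the table, so $GL(U_a)$ has been replaced by $O(U_a)$
and we have a smaller gerbe.

In all remaining cases $E\cong\Omega$. Moving the operator and $E$
forward and using lemma \ref{simple}, we obtain a tower with simple
steps over $\W\times BG''$, where $G''$ is the product over the other
vertices. Write $\W=\W'\times\A^s$ as in lemma \ref{exchange}. A
division algebra remains one under a purely transcendental extension,
so such an extension induces a bijection on simple bundles. The tower
therefore descends, one step at a time, to $\W'\times BG''$. The
descended top is split, and if $K'$ is its function field then the field
of the original top is $K'(t_1,\dots,t_s)$. Now pull the descended tower
back to $(\W'\times Y)\times BG''$. This gerbe is smaller, so the
function field $K'(Y)$ of the new top is rational. But $K'(Y)$ is purely
transcendental over $K'$ of degree at most $s$. Hence
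$K'(t_1,\dots,t_s)$ is rational.
\end{proof}

\begin{theorem}
\label{odd}
Let $H$ be an extension of $G=\prod G(U_a)$ by a unipotent group, where
some $\dim U_a$ is odd. Let $R$ be a representation of $H$ whose
composition factors occur in the $U_a^\pm\otimes U_b^\pm$. Suppose that
the stabiliser of a general point is generated by a normal unipotent
subgroup and an involution lying over $-1\in G$. Then $R/H$ is rational.
\end{theorem}
\begin{proof}
The gerbe $\gen[R/H]$ is the top of a tower over $BH$, which is similar
to $BG$. Its marked bundles are simple odd bundles on its reductive
quotient. By lemma \ref{index} their common rank is a power of $2$
dividing every $\dim U_a$. So the top is split, and lemma \ref{simple}
and theorem \ref{tower} apply.
\end{proof}

\section{Even dimension vectors}
\label{even}

We say that a setting $(G,R)$ \definition{reduces} to $(G',R')$ if there
is an isomorphism $\gen[R/G]\cong\gen[R'/G']$, preserving $-1$, under
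which each vertex of the first becomes a direct sum of vertices of the
second and their duals. A setting is \definition{balanced} if its
vertices have even dimension, its general stabiliser is reductive, and
every character of $G$ has finite order on that stabiliser. By lemmas
\ref{kzero} and \ref{ranks}, a reduction of a balanced setting is
balanced. We shall show that a balanced setting can be reduced until no
linear vertices and no edges remain.

\begin{lemma}
\label{euclid}
A setting whose vertices are self-dual of even dimension reduces to such
a setting without edges.
\end{lemma}
\begin{proof}
Let $\Hom(U,V)$ be an edge with $\dim U\le\dim V$. A general element
embeds $U$ as a non-degenerate subspace, since $\dim U$ is even. The
slice on which $V=U\oplus U^\perp$ is a setting in which $V$ is replaced
by $U^\perp$ and the edge by a form at $U$. The other summands decompose
into edges and forms. The sum of the dimensions of the vertices has
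dropped, so the process ends.
\end{proof}

\begin{lemma}
\label{onelinear}
A balanced setting with exactly one linear vertex $U$ reduces to one
whose vertices are all self-dual.
\end{lemma}
\begin{proof}
If there is a form at $U$, a general one makes $U$ self-dual. So assume
that there is none. Each edge at $U$ is a space of maps from a self-dual
vertex to $U$ or to $U^*$.

Suppose that there are edges $f_j\colon C_j\to U$, for $1\le j\le k$,
with $\sum\dim C_j\ge\dim U$. Choose them so that
$U'=\bigoplus_{j<k}C_j$ has dimension less than $\dim U$. For general
maps $U'$ is a subspace of $U$, and $C_k\to U/U'$ is onto with kernel
$I$ of even dimension. So $I$ is non-degenerate, $C_k=I\oplus C'$ with
$C'=I^\perp$, and $U=U'\oplus C'$. On the corresponding slice $U$
disappears, $C_k$ is replaced by $I$ and $C'$, and the edges $f_j$ are
replaced by $\Hom(I,U')$.

Suppose next that there are a loop $A$ and an edge $f\colon C\to U$ with
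$\dim C<\dim U$. We apply the same construction to $f_j=A^{j-1}f$. Then
$U=C^{k-1}\oplus C'$, and $(A,f)$ is determined by an arbitrary element
of $\Hom(I,C^{k-1})\oplus\Hom(C',U)$. So this slice is also a setting
with self-dual vertices. Both constructions apply equally to $U^*$.

We show that nothing else can occur. If there is no edge at $U$, the
scalars of $U$ lie in the stabiliser and $\det U$ has infinite order on
it. Otherwise there are no loops at $U$, the images of the maps into
$U$ span a proper subspace $U'$, and the maps out of $U$ have a common
kernel $U''\ne0$. The automorphisms $1+\phi$ with
$\phi\in\Hom(U/U',U'')$ form a normal subgroup of the stabiliser. If
$U''\subset U'$ it is unipotent and non-trivial, and if not, $\det U$
has infinite order on it. Each possibility is excluded for a balanced
setting.
\end{proof}

For the general case we use the language of quivers. A self-dual vertex
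may be replaced by a linear vertex with an extra form. A linear vertex
$U$ may be given a partner and a pairing with it, so that each
occurrence of $U$ in $R$ becomes the dual of the partner. Thus every
setting reduces to one with $G=\prod GL(V_i)$ in which $R$ is a sum of
spaces $V_i^*\otimes V_j^*$, $S^2V_i^*$ and $\Lambda^2V_i^*$.

Let $Q$ have vertices $i$ and $i^*$, with arrows $i\to j^*$ and
$j\to i^*$ for each edge and an arrow $i\to i^*$ for each form.
Transposition, with a sign for the alternating forms, is a duality
$M\mapsto M^*$ on its representations. Then $[R/G]$ is the stack of
\definition{self-dual} representations, those given with a symmetric
isomorphism $M\cong M^*$, for which $M(i)=V_i$ and $M(i^*)=V_i^*$. The
characters of $G$ are the integral linear forms $\theta$ on dimension
vectors with $\theta(\gamma^*)=-\theta(\gamma)$.

We recall the following facts from \cite{DW1,King,You,Boc}. A point of
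$R$ is $\theta$-semistable exactly when the underlying representation
is. Its orbit is closed in the semistable locus exactly when that
representation is a direct sum of stable ones. The automorphism group of
such a point is $\prod G(W_S)$, where $S$ runs over the stable summands
up to duality and $W_S$ is the multiplicity space. Here $W_S$ is linear
if $S\not\cong S^*$, and otherwise it is orthogonal or symplectic
according to the sign of the isomorphism $S\cong S^*$. Finally, the
normal space to the orbit of any $M$ is the part of $\Ext^1(M,M)$ fixed
by the duality.

We also need Schofield's theorem \cite[theorem 6.3 and lemma 3.1]{Sch2}.
Let $\gamma=n\beta$ be a Schur root with $\beta$ indivisible, and let
$\langle\ ,\ \rangle$ be the Euler form. Then the generic gerbe of the
representations of dimension vector $\gamma$ is
\begin{equation}
\label{normal}
\gen[\End(U)^{1-\langle\beta,\beta\rangle}/GL(U)],
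\end{equation}
where $\dim U=n$, and the tautological bundle at $v$ is $U^{\beta(v)}$.

\begin{theorem}
\label{balanced}
A balanced setting reduces to one with self-dual vertices and no edges.
\end{theorem}
\begin{proof}
We pass to a quiver $Q$ as above and use induction on the dimension
vector. By lemmas \ref{euclid} and \ref{onelinear} it is enough to
reduce to a setting with exactly one linear vertex.

Let $\Sigma$ be the polyhedral cone of those $\theta$ for which a
general point of $R$ is semistable. Some multiple of each character
gives a trivial line bundle on $\gen[R/G]$, and so is the weight of a
ratio of semi-invariant polynomials. Hence $\Sigma$ has non-empty
interior. The action of the scalars shows that it lies in a half-space.
Choose an integral $\theta$ in the relative interior of a facet of
$\Sigma$. Stability will refer to this $\theta$.

Let $X$ be the generic fibre of the good quotient of the semistable
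locus, and $K$ its field of definition. Then $X$ is smooth and affine,
$K[X]^G=K$, and $X$ has a unique closed orbit $X_0$, which is defined
over $K$. As in \cite{Luna}, $X$ is equivariantly isomorphic to the
normal bundle $N$ of $X_0$. Indeed, smoothness and complete reducibility
give an equivariant isomorphism of their completions along $X_0$. Each
irreducible representation of $G$ has finite multiplicity in $K[X]$, so
$K[X]$ and $K[N]$ are the rings of $G$-finite vectors in these
completions. Thus $\gen[R/G]=\gen N$ for a bundle $N$ on the gerbe
$\G=[X_0/G]$.

Let $z$ be a geometric point of $X_0$. The group $\Aut(z)$ has no
non-constant invariants on $N_z$. The normal space to the orbit of $z$
in $R$ is the sum of $N_z$ and a trivial representation.

We next identify $\G$. Group the stable summands of $z$ according to
their dimension vector $\gamma$ up to duality, and the type and
dimension of their multiplicity space. This gives a canonical orthogonal
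decomposition $z=\bigoplus z_p$. If $\gamma\ne\gamma^*$ we write
$z_p=B_p\oplus B_p^*$ and call $p$ \definition{hyperbolic}. We attach to
a hyperbolic $p$ the stack of all representations of the dimension
vector of $B_p$. To any other $p$ we attach the stack of self-dual
representations of the dimension vector of $z_p$.

Let $\nu_p$ be the normal space to the orbit of $B_p$, or of $z_p$, in
the corresponding representation space. We claim that it has a
non-degenerate invariant quadratic form. If the stable summands are
self-dual, then $\nu_p$ is a sum of spaces $W_S\otimes W_{S'}$, $S^2W_S$
and $\Lambda^2W_S$ with all the $W_S$ of the same type, and the claim is
clear. Otherwise, apart from the $\End(W_S)$, each summand occurs as
often as its dual. This is because $\Hom$ vanishes between distinct
stable representations, so the multiplicities can be read from the
standard complex computing $\Ext^1$, and depend only on dimension
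vectors.

The non-trivial part of $\nu_p$ is a summand of $N_z$, so the claim
forces it to vanish. By Luna's slice theorem, the general member of the
stack attached to $p$ is then a direct sum of stable representations of
the same kind as before. Consider the map given by orthogonal sums on
the product of these stacks. On a dense open substack it is fully
faithful and lands among the closed orbits, and $z$ lies in its image.
So $\G$ is the generic gerbe of this product.

There is exactly one hyperbolic $p$. If there were none, every
subrepresentation of a general $M$ on which $\theta$ vanishes would have
a self-dual dimension vector. Then $M$ would be semistable for all
characters near $\theta$, which is false. For uniqueness, the terms of a
Jordan--H\"older filtration of $M$ define linear inequalities valid on
$\Sigma$ which are equalities at $\theta$, hence on the whole facet. So
the non-zero linear forms $\chi\mapsto\chi(\dim B_p)$ are proportional.
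On the other hand, if $B_p(v)\ne0$, the line bundle $\det B_p(v)$ on
$[X/G]=N$ is given by a character $\chi$, by lemma \ref{kzero}.
Restricting to $\Aut(z)$ shows that $\chi(\dim B_p)\ne0$, while
$\chi(\dim B_q)=0$ for every other hyperbolic $q$. So there is no such
$q$.

Write $B=B_p$ for the hyperbolic $p$. Let $\gamma=n\beta$ be the
dimension vector of its stable summands, with $\beta$ indivisible. Its
gerbe has the form (\ref{normal}) for some $U$, with
$B(v)=U^{\beta(v)}$. To see this, recall that $\Aut(B)$ acts trivially
on $\Ext^1(B,B)$, and that real and isotropic Schur roots are
indivisible \cite{Sch1}. If $\langle\gamma,\gamma\rangle<0$, then $B$ is
stable and this is Schofield's theorem. If
$\langle\gamma,\gamma\rangle=1$, then $U$ is the multiplicity space. If
$\langle\gamma,\gamma\rangle=0$, the summands are distinct, and each
varies in $BGL_1\times\A^1$ by Schofield's theorem. A symmetric power of
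this is the gerbe of one general matrix.

There is also a stable representation $B_0$ of dimension vector $\beta$.
Otherwise a general one would have a proper subrepresentation, of
dimension vector $\beta'$ say, violating stability. By
\cite[theorem 3.3]{Sch1} this means that $\Ext^1$ vanishes generically
from $\beta'$ to $\beta-\beta'$. The same then holds for their multiples
by $n$, so no representation of dimension vector $\gamma$ would be
stable.

The settings attached to the other $p$ are balanced. Their dimensions
are even by lemma \ref{ranks}, their general stabilisers are reductive,
and characters vanish on self-dual dimension vectors. Their dimension
vectors are smaller than ours, so induction applies to them. We conclude
that $\G=\gen[R_0/G']$ for a setting without edges whose only linear
vertex is $U$, and that each $V_i$ is a sum of its vertices and their
duals.

It remains to compute $N$. It comes from the extensions between
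different $z_p$ and between $B$ and $B^*$. The corresponding
homomorphisms vanish, so its class in $K_0(\G)$ is the corresponding
part of $[R]-[\operatorname{Lie}G]$. The part between different $z_p$ is
an integral combination of edges for $G'$. Different edges have
different central characters, so the coefficients are non-negative. The
part between $B$ and $B^*$ is a virtual representation of $GL(U)$, an
integral combination of forms at $U$ which depends only on $\beta$. The
same virtual representation describes these extensions at the point
$(B_0\otimes U)\oplus(B_0\otimes U)^*$, whose automorphism group is
$GL(U)$. So it is a genuine sum of forms.

Bundles on $\G$ are semisimple, and therefore $N$ is the bundle given by
a sum $R_1$ of edges and forms. Thus $(G,R)$ reduces to
$(G',R_0\oplus R_1)$, which has exactly one linear vertex.
\end{proof}

\section{The main result}
\label{mainsec}

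We begin with a remark on forms. Let $m\ge6$ be even. Then three general
forms on $\C^m$ have stabiliser $\{\pm1\}$, unless $m=6$ and all are
alternating, in which case four suffice. If two of them are symmetric,
we diagonalise these and look at the third. If only one is symmetric,
the other two generate $\mathfrak{so}_m$. If all are alternating, two of
them give blocks $U_j$ of dimension two. An automorphism is then
determined by its restriction to $U_1$, which commutes with the
composites of the off-diagonal blocks round the triangles through $U_1$.
Two such composites are general endomorphisms of $U_1$ once there are
four blocks or four forms.

\begin{theorem}
\label{main}
Let $(G,R)$ be a Schur setting. Let $g$ be the highest common factor of
the dimensions of its vertices and $h$ the largest power of $2$ dividing
$g$. Then $R/G$ is birational to $F(m;a,b)$ for some Schur setting of
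forms on $\C^m$, where $h\mid m\mid g$. If $g$ is odd we may take $m=1$.
If $\dim R/G>g(g+3)/2$, then $R/G$ is birational to the product of an
affine space and such a space $F(h;a,b)$.
\end{theorem}
\begin{proof}
If $g$ is odd, $R/G$ is rational by theorem \ref{odd}, and
$F(1;a,0)=\PP^{a-1}$.

If $g$ is even the setting is balanced, and we apply theorem
\ref{balanced}. In a setting without edges, $-1$ at each vertex lies in
the stabiliser, so only one vertex $U$ remains. Its dimension $m$
divides $g$, and is divisible by $h$ by lemma \ref{ranks}. Counting the
form which defines $G(U)$ along with the others, we obtain $F(m;a,b)$.

Suppose that $\dim R/G>g(g+3)/2$ and $m>h$, so that $m\ge6$. Three
forms, or four alternating forms on $\C^6$, have at most $m(m+3)/2$
moduli. By the remark above, one of our forms may therefore be omitted
without enlarging the stabiliser. By the no-name lemma it contributes an
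affine factor of dimension at least $m(m-1)/2\ge h(m-h)$. By lemma
\ref{index} we may exchange $h(m-h)$ of these variables for $\Gr(h,U)$.
This amounts to adjoining a linear vertex of dimension $h$ and an edge
from it to $U$. The new setting is Schur and has highest common factor
$h$, so the first statement completes the proof.
\end{proof}

\begin{lemma}
\label{forms}
If $m=4$ or $m\equiv2\pmod4$, the moduli space $F(m;a,b)$ of a Schur
setting of forms is rational.
\end{lemma}
\begin{proof}
The isomorphism between the off-diagonal parts of $S^2U$ and
$\Lambda^2U$ shows that $F(m;3,0)$ is birational to
$F(m;2,1)\times\A^m$. For $m\ge8$ it also shows that $F(m;1,2)$ is
birational to $F(m;0,3)\times\A^m$.

Let $m\le4$. By the first of these facts and the no-name lemma, we may
assume that $b\ge1$ and fix a symplectic form. Up to trivial summands we
then have $SO_3$ acting on $\mathfrak{so}_3^a$, or $SO_5$ acting on
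$\mathfrak{so}_5^a\oplus(\C^5)^{b-1}$. If only the adjoint
representation occurs, the orbits are those of the orthogonal group and
theorem \ref{odd} applies. Otherwise there are a vector $v$ and a skew
operator $A$, or else at least four vectors. Orthogonalising
$v,Av,\dots,A^4v$, or the four vectors, gives a linear slice for a group
of diagonal matrices. Such a quotient is rational.

Now let $m=2k$ with $k\ge3$ odd. By the no-name lemma it is enough to
treat $F(m;2,1)$, then $F(m;0,3)$ for $k\ge5$, and finally the case
$m=6$, $b\ge2$. Let $M_n=GL_1\wr S_n$. For $n\ge5$ its general
stabiliser on $\Lambda^2\C^n$ is $\{\pm1\}$, by the argument with sets
of four indices in lemma \ref{exchange}.

Diagonalising two symmetric forms shows that $F(m;2,1)$ is birational to
$(\Lambda^2\C^m/M_m)\times\A^{2m}$. By lemma \ref{index} we may exchange
$2m-4$ variables for $\Gr(2,\C^m)$. On this Grassmannian the general
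stabiliser in $M_m$ consists of the scalars. The quotient is the moduli
space of $m$ unordered points on a line, which is rational
\cite{Kat,BK}. On its generic gerbe $\Lambda^2\C^m$ is a sum of copies
of the determinant of the tautological plane, since the scalars act on
both with weight $2$. So $F(m;2,1)$ is rational.

Next, as in (\ref{scale}), $F(m;0,3)$ is birational to
$(\Omega/\Gamma^+)\times\A^{3k}$ with $\Gamma^+=GL_2\wr S_k$. Let $K$ be
the function field of $\Omega/\Gamma^+$, and $L$ the extension of degree
$k$ over which the block $U_1$ is defined. By lemma \ref{index} there is
a quaternion algebra $D$ over $K$ with $D_L\cong\End(U_1)$. The Weil
restriction to $K$ of the variety of such isomorphisms is rational of
dimension $3k$, so it is birational to $F(m;0,3)$.

It maps to the variety of identifications of all the $\PP(U_j)$ with a
single line $\PP(U_0)$, taken modulo $PGL(U_0)$. Let $K'$ be the
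function field of the latter. The generic fibre is the variety of
isomorphisms from $D$ to $\End(U_0)$ over $K'$. These quaternion
algebras are isomorphic over an extension of odd degree, hence over
$K'$, so the fibre is rational. It remains to see that $K'$ is rational.

Writing $U=U_0\otimes\C^k$, we see that $K'$ is the field of invariants
of $SL(U_0)\times M_k$ on $(S^2U_0\otimes\Omega_k)\oplus\Lambda^2\C^k$,
where $\Omega_k$ is the off-diagonal part of $S^2\C^k$. The bundle
$\Omega_k$ is trivial on $\gen[\Lambda^2\C^k/M_k]$. By the case $m=2$,
the field $K'$ is therefore rational over that of $\Lambda^2\C^k/M_k$,
of degree $3\binom k2-3\ge k$. Using $k$ of these variables as
eigenvalues, we see that $K'$ is rational over the field of
$(\End(\C^k)\oplus\Lambda^2\C^k)/GL_k$. This is rational by theorem
\ref{odd}.

Finally let $m=6$ and $b\ge2$. Our gerbe is the top of a tower over the
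gerbe $\W$ of the exceptional case of lemma \ref{exchange}. At the top
the stabiliser is $\{\pm1\}$. By lemma \ref{index}, the odd bundle $P$
of rank three has a sub-bundle of rank one there, over the extension
where it is defined. So $Y$ becomes rational, and the exchange at the
end of the proof of theorem \ref{tower} reduces us to a tower over
$BO_2$. We take its steps to be simple. The only possible step of rank
greater than one is $S^2_0U_0$. If it occurs, we move it forward. Its
quotient is a line, and on its generic gerbe it has a non-zero section.
So all the remaining simple steps have rank one, and the function field
is rational.
\end{proof}

We can now state the consequences for rationality.

\begin{theorem}
\label{rat}
Let $(G,R)$ be a Schur setting and $g$ the highest common factor of the
dimensions of its vertices. If $4\nmid g$, then $R/G$ is rational. It is
also rational if $g=4$, or if $8\nmid g$ and $\dim R/G>g(g+3)/2$. If
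$16\nmid g$, it is stably rational.
\end{theorem}
\begin{proof}
The statements about rationality follow from theorem \ref{main} and
lemma \ref{forms}. Adding summands to a Schur setting multiplies its
moduli space by an affine space. So, by theorem \ref{main}, $R/G$ is
stably birational to $F(h;3,2)$, the space of pairs of $h$ by $h$
matrices up to orthogonal conjugacy. We have shown that this is rational
for $h\le4$, and it is stably rational for $h=8$ by \cite{Ben}.
\end{proof}

We do not decide rationality in the remaining cases. By theorem
\ref{main}, the question there is one about forms on a single vector
space.

We end with an application in which the group is not reductive. The
homogeneous Gorenstein ideals of codimension three with given graded
Betti numbers form an irreducible unirational variety, by the structure
theorem of Buchsbaum and Eisenbud \cite{BE}; see \cite{Die}.

\begin{theorem}
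\label{gor}
In a polynomial ring $S$ over $\C$, the variety of homogeneous
Gorenstein ideals of codimension three with given graded Betti numbers
is rational when it is non-empty. Hence so is every irreducible
component of the variety of such ideals with a given Hilbert function.
\end{theorem}
\begin{proof}
By \cite{BE}, such an ideal $I$ is the cokernel of an alternating map
$\phi\colon E^*(-s)\to E$ with entries of positive degree, where
$E=\bigoplus_jU_j\otimes S(-j)$ has odd rank, and $I$ is generated by
the submaximal Pfaffians of $\phi$. These maps form an open subset of a
vector space $R$. The group $H$ of graded automorphisms of $E$ is a
unipotent extension of $\prod GL(U_j)$, and the composition factors of
$R$ are of the form $U_i\otimes U_j$ and $\Lambda^2U_j$.

Two maps with the same ideal are isomorphic complexes, by the uniqueness
of minimal resolutions. They are then isomorphic as self-dual complexes,
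because an automorphism has a square root which is a polynomial in it.
So they lie in one orbit, and our variety is birational to $R/H$.

An element of $H$ which fixes $\phi$ acts on $I$ as a scalar $\lambda$.
By minimality it is $\lambda$ times an element of the unipotent radical
of $H$. That element multiplies $\phi$ by $\lambda^{-2}$, so
$\lambda=\pm1$. Theorem \ref{odd} now applies.
\end{proof}

\end{document}
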